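\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=1pt,topsep=3pt}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\bmo}[1]{\|#1\|_{\mathrm{BMO}_2}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\title{Exact Thresholds for Bounded Solutions\\ of the Power Utility BSDE}
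\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the quadratic BSDE of power utility maximization, with exponent $p\in(0,1)$, continuous prices and a general filtration, has a bounded solution. Frei, Mocha and Westray showed that it suffices for the critical exponent $b$ of the market price of risk to exceed $p/(2(1-\sqrt p)^2)$. We prove that equality is enough, that $b>p/(2(1+\sqrt p)^2)$ is necessary, and that no value in between decides the question. We then show that under any finite bound on the BMO norm both constants can be strictly improved, and we determine the two resulting thresholds exactly, including all boundary cases. The proofs rest on an estimate for reflected BMO martingales and on a rigidity property of its extremal case.
\end{abstract}

\section{Introduction}

This article concerns the quadratic backward stochastic differential equation (BSDE) of an investor with utility $x^p/p$ in a market with continuous prices. Convex duality yields an optimal strategy under weak assumptions, see Kramkov and Schachermayer \cite{KS99}. The BSDE approach of Hu, Imkeller and M\"uller \cite{HIM05}, which builds on Kobylanski \cite{Ko00} and was extended to general semimartingale models by Nutz \cite{Nu12}, describes this strategy and the dynamic value of the problem. It works best when the BSDE has a bounded solution, because such a solution is unique and identifies the optimizer. One therefore wants conditions on the market price of risk $\lambda$ and the driving local martingale $M$ which decide whether a bounded solution exists.

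Frei, Mocha and Westray \cite{FMW12} took up this question for a BMO martingale $\lambda\cdot M$. They showed that there is always a bounded solution for $p<0$, so only $p\in(0,1)$ is at issue. Their criterion uses Kazamaki's critical exponent $b=b(\lambda\cdot M)$, the supremum of the orders for which the mean-variance tradeoff has bounded conditional exponential moments. With $q=p/(p-1)$, put
\begin{equation}\label{kpm}
k_q^{\pm}:=\frac12\Bigl(\sqrt{q^2-q}\mp q\Bigr)^2=\frac{p}{2(1\mp\sqrt p)^2}.
\end{equation}
Their main result, \cite[Theorem 6.5]{FMW12}, states that $b>k_q^+$ guarantees a bounded solution, that no smaller constant does, and that \emph{some} market with $b=k_q^+$ has a bounded solution. It leaves open whether every such market has one. It also gives no necessary condition, and it does not say how the threshold depends on the BMO norm.

We make three contributions. The first, Theorem \ref{thmA}, determines what $b$ alone can tell. There is always a bounded solution if $b\ge k_q^+$ and never one if $b\le k_q^-$. For every value strictly in between, both outcomes occur.

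The second is the exact sufficient condition under a bound $\bmo{\lambda\cdot M}^2\le h$. Let $h_q:=2(1/p-1+\log p)$. For $h<h_q$ nothing more is needed. For $h=h_q$ the condition is $b>b_q$, where $b_q$ is a principal eigenvalue. For $h>h_q$ it is $b\ge k_q^+(h)$, where $k_q^+(h)$ is given by an explicit one-dimensional minimization. We have $k_q^+(h)<k_q^+$ for every finite $h$, so the constant of \cite{FMW12} is approached only as the BMO norm tends to infinity.

The third is the exact necessary condition under the same bound. There is none for $h<2/|q|$, and otherwise it is $b>k_q^-(h)$ for another explicit function $k_q^-(h)$. These two results form our main result, Theorem \ref{thmB}, and are summarized in Table \ref{tab}. Between the two thresholds the BMO bound and the critical exponent do not decide the question. There one has to fall back on the criterion of Nutz \cite[Proposition 4.5]{Nu10}, which asks for a dual process satisfying a reverse H\"older inequality.

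Several ingredients have predecessors. The constants \eqref{kpm} are those produced by H\"older's inequality, and estimates of this type between Muckenhoupt's condition and exponential moments of the quadratic variation go back to Kazamaki \cite{Ka94}. The number $\frac12\bmo{\lambda\cdot M}^2$ is the logarithm of the $A_\infty$ characteristic of the weight $\cE(-\lambda\cdot M)$. Accordingly $h_q$ is the martingale counterpart of the sharp exponent of Vasyunin \cite{Va03} for weights on an interval, and we do not claim this constant as new. Our basic estimate is a version, with drift and two-sided reflection, of the drawdown argument of Dubins and Schwarz \cite{DS88}. Sharp maximal estimates for BMO martingales without drift are due to Os\c{e}kowski \cite{Os15}. The law of Brownian motion stopped at a drawdown was found by Taylor \cite{Ta75}, see also Lehoczky \cite{Le77}. To our knowledge, the joint thresholds and the treatment of the boundary cases are new.

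Section \ref{sec2} sets up the BSDE and links boundedness to dynamic exponential moments. Section \ref{sec3} contains the estimates and Section \ref{sec4} the markets which show that they are sharp. The characterization is stated and proved in Section \ref{sec5}.

\section{Power Utility Maximization and Quadratic BSDEs}\label{sec2}

Let $T<\infty$ and let $(\Omega,\F,(\F_t)_{0\le t\le T},\PP)$ satisfy the usual conditions, with $\F_0$ trivial. The filtration need not be continuous. The bond is constant and the stocks follow
\[
dS=\mathrm{Diag}(S)\bigl(dM+d\qv{M}\,\lambda\bigr),
\]
where $M$ is a $d$-dimensional continuous local martingale with $M_0=0$ and $\lambda$ is predictable and $M$-integrable. We call these data a \emph{market}. It is \emph{Brownian} if $M=W$ is a one-dimensional Brownian motion in its augmented filtration. We fix $p\in(0,1)$ and write
\[
r:=-q=\frac p{1-p},\qquad \Lambda:=\lambda\cdot M,\qquad A:=\qv{\Lambda}.
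\]
Note that $1/p=1+1/r$. A strategy is a predictable $M$-integrable process $\nu$, with wealth
\[
X^\nu:=\exp\bigl(\nu\cdot M+\qv{\nu\cdot M,\Lambda}-\tfrac12\qv{\nu\cdot M}\bigr).
\]
The investor maximizes $\E[(X_T^\nu)^p]/p$. The associated BSDE \cite[(6.1)]{FMW12} reads, in integrated form,
\begin{equation}\label{BSDE}
\Psi=\Psi_0+\log\cE(Z\cdot M+N)+\frac q2\qv{(Z+\lambda)\cdot M},\qquad \Psi_T=0.
\end{equation}
Here $Z$ is predictable and $M$-integrable, and $N$ is a local martingale orthogonal to $M$ with $N_0=0$ and $\Delta N>-1$. A solution $(\Psi,Z,N)$ is \emph{bounded} if $\Psi$ is bounded.

With suprema over all stopping times $\tau\le T$, we set
\begin{align*}
\bmo{\Lambda}^2&:=\sup_\tau\bigl\|\E[A_T-A_\tau\,|\,\F_\tau]\bigr\|_\infty,\\
b(\Lambda)&:=\sup\Bigl\{k\ge0:\ \sup_\tau\bigl\|\E[e^{k(A_T-A_\tau)}\,|\,\F_\tau]\bigr\|_\infty<\infty\Bigr\}.
\end{align*}
We use the following known facts.
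\begin{enumerate}[label=(F\arabic*)]
\item $\Lambda$ is a BMO martingale if and only if $b(\Lambda)>0$. In this case $b(\Lambda)\ge\bmo{\Lambda}^{-2}$ and $\cE(-\Lambda)$ is a martingale \cite[Theorems 2.2 and 2.3]{Ka94}.
\item If $\Lambda$ is a BMO martingale and the optimal expected utility is finite, then an optimal strategy exists \cite{KS99}. The opportunity process
\[
e^{\hat\Psi_\tau}=\esssup_\nu\E\bigl[(X^\nu_T/X^\nu_\tau)^p\,\big|\,\F_\tau\bigr]
\]
then gives the first component $\hat\Psi$ of a solution to \eqref{BSDE}, see \cite[Section 3]{Nu12} and \cite[Sections 2 and 6]{FMW12}.
\item In a Brownian market with $\E[\cE(-\Lambda)_T^q]<\infty$ the optimal expected utility is finite and $e^{(1-q)\hat\Psi_t}=\E[(\cE(-\Lambda)_T/\cE(-\Lambda)_t)^q\,|\,\F_t]$ \cite[Proposition 3.1]{FMW12}.
\end{enumerate}

It is convenient to extend the reciprocal of $b$ to other processes. For a continuous adapted process $V$ let $V^*_\tau:=\sup_{\tau\le t\le T}(V_t-V_\tau)$ and
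\[
\delta(V):=\inf\Bigl\{c>0:\ \sup_\tau\bigl\|\E[e^{V^*_\tau/c}\,|\,\F_\tau]\bigr\|_\infty<\infty\Bigr\}\in[0,\infty].
\]
Thus $\delta(A)=1/b(\Lambda)$. For $V=A$, item (ii) below is \cite[Lemma 6.2]{FMW12}.

\begin{lem}\label{gauge}\mbox{}
\begin{enumerate}
\item $\delta$ is positively homogeneous and subadditive. If there is a constant $C$ with $V_t-V_u\le V'_t-V'_u+C$ for all $u\le t$, then $\delta(V)\le\delta(V')$.
\item If $\sup_\tau\|\E[e^{V^*_\tau/c}\,|\,\F_\tau]\|_\infty<\infty$, then $\delta(V)<c$.
\end{enumerate}
\end{lem}
\begin{proof}
Subadditivity follows from $(V+V')^*_\tau\le V^*_\tau+V'^*_\tau$ and H\"older's inequality. The rest of (i) is clear. For (ii) we may take $c=1$. Let $C$ be the supremum. Fix $\tau$ and $H\in\F_\tau$, and for $y\ge0$ put
\begin{equation}\label{rho}
\rho_y:=\inf\{t\ge\tau: V_t-V_\tau>y\}\wedge T.
\end{equation}
The event $\{V_\tau^*>y\}=\{\rho_y<T\}$ lies in $\F_{\rho_y}$, and on it $V^*_\tau=y+V^*_{\rho_y}$. Hence $I(y):=\E[(e^{V^*_\tau}-e^y)^+\one_H]$ satisfies
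\[
I(y)\le Ce^y\,\PP(\{V^*_\tau>y\}\cap H)=-CI'(y)\quad\text{for a.e. }y,
\]
so that $I(y)\le C\,\PP(H)e^{-y/C}$. It follows that $\PP(V^*_\tau>y+1\,|\,\F_\tau)\le Ce^{-(1+1/C)y}$, and therefore $\delta(V)\le C/(C+1)$.
\end{proof}

The next result is essentially contained in \cite{Nu10,Nu12,FMW12}. We prove it in the form in which it is used.

\begin{prop}\label{link}\mbox{}
\begin{enumerate}
\item Let $\Lambda$ be a BMO martingale. Suppose that for some $N$ as in \eqref{BSDE} the process $Y=\cE(-\Lambda+N)$ satisfies $\sup_\tau\|\E[(Y_T/Y_\tau)^q\,|\,\F_\tau]\|_\infty<\infty$. Then \eqref{BSDE} has a bounded solution. This applies, with $N=0$, if $\delta(\Lambda+\frac12A)<1/r$.
\item Suppose \eqref{BSDE} has a bounded solution $(\Psi,Z,N)$. Then $\Lambda$ is a BMO martingale, $\Psi=\hat\Psi$, and $\nu^*:=(Z+\lambda)/(1-p)$ is optimal. Moreover, $\delta(\log X^\nu)<1/p$ whenever $\nu\cdot M$ is a BMO martingale.
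\end{enumerate}
\end{prop}
\begin{proof}
(i) The process $X^\nu Y=\cE((\nu-\lambda)\cdot M+N)$ is a supermartingale. By H\"older's inequality,
$\E[(X^\nu_T/X^\nu_\tau)^p\,|\,\F_\tau]\le\E[(Y_T/Y_\tau)^q\,|\,\F_\tau]^{1-p}$.
So (F2) applies and $\hat\Psi\ge0$ is bounded. For the last claim, note that $\cE(-\Lambda)^q=\exp(r(\Lambda+\frac12A))$.

(ii) The process $\Psi+\frac12\qv{Z\cdot M}+\frac r2\qv{(Z+\lambda)\cdot M}$ is bounded below and equals a local martingale minus a nondecreasing process. It is therefore a supermartingale. Since $\Psi$ is bounded, $Z\cdot M$ and $\Lambda$ are BMO martingales. For every strategy $\nu$,
\begin{equation}\label{verif}
e^\Psi(X^\nu)^p=e^{\Psi_0}\,\cE\bigl((Z+p\nu)\cdot M+N\bigr)\exp\Bigl(-\tfrac{p(1-p)}2\qv{(\nu-\nu^*)\cdot M}\Bigr)
\end{equation}
is a supermartingale, so $\E[(X^\nu_T/X^\nu_\tau)^p\,|\,\F_\tau]\le e^{\Psi_\tau}$.

Let $\nu\cdot M$ be a BMO martingale and $V=\log X^\nu$. There is a $c>0$ with $\E[|V_T-V_\rho|\,|\,\F_\rho]\le c$ for all stopping times $\rho$, whence $\PP(V_T-V_\rho\ge-2c\,|\,\F_\rho)\ge\frac12$. Applying this at the times \eqref{rho} gives
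\[
\PP(V^*_\tau>y\,|\,\F_\tau)\le2\,\PP(V_T-V_\tau\ge y-2c\,|\,\F_\tau).
\]
Hence $\E[e^{pV^*_\tau}\,|\,\F_\tau]$ is uniformly bounded, and $\delta(V)<1/p$ by Lemma \ref{gauge}. For $\nu=\nu^*$ the local martingale \eqref{verif} thus has an integrable supremum and is a martingale. This shows that $\Psi=\hat\Psi$ and that $\nu^*$ is optimal.
\end{proof}

In particular, there is at most one bounded solution.

\section{Reflected BMO Martingales}\label{sec3}

Fix $h>0$. For $\gamma\in\R$ define
\[
s(x):=\int_0^xe^{\gamma y}\,dy,\qquad g(x):=2\int_0^xs(y)\,dy,\qquad \cL f:=\tfrac12(f''-\gamma f').
\]
Then $s'=1+\gamma s$, $\cL s=0$ and $\cL g=1$. For $j\in\{0,1\}$ let $L>0$ be the unique solution of
\begin{equation}\label{defL}
g(L)+jg'(L)=h,
\end{equation}
and put
\begin{equation}\label{defam}
s_j(\gamma):=s(L),\qquad a:=\frac1{s(L)+js'(L)},\qquad m:=2\int_0^L\bigl(1-as(x)\bigr)^2e^{-\gamma x}\,dx.
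\end{equation}
These quantities are continuous in $(\gamma,h)$, and $s_j(\gamma)<1/|\gamma|$ for $\gamma<0$. The case $j=0$ will give the sufficient conditions and $j=1$ the necessary ones.

For $j=0$ let $\beta$ be the principal eigenvalue of $-\cL$ on $[0,L]$ with $f'(0)=0=f(L)$, that is,
\[
\beta=\min\left\{\frac{\int_0^L(f')^2e^{-\gamma x}\,dx}{2\int_0^Lf^2e^{-\gamma x}\,dx}:\ 0\ne f\in H^1(0,L),\ f(L)=0\right\}.
\]
The function $f=1-as$ has quotient $a/m$. It is not a minimizer because $f'(0)\neq0$, so
\begin{equation}\label{gap}
\beta<a/m.
\end{equation}
For $k>0$ let $\chi_k$ solve $\cL\chi_k=-k\chi_k$ with $\chi_k(0)=1$ and $\chi_k'(0)=0$. It decreases until its first zero. By Sturm's comparison theorem it is positive on $[0,L]$ if $k<\beta$, and it has a zero in $(0,L)$ if $k>\beta$.

\subsection{The Regulator Estimate}

In the rest of this section we assume $\bmo\Lambda^2\le h$. Then
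\[
\Pi_t:=\E[A_T-A_t\,|\,\F_t]
\]
takes values in $[0,h]$, and $\Pi+A$ is a martingale. Let $\ol M$ be $\Lambda$ or $-\Lambda$. The Skorokhod problem on $[0,L]$, see e.g.\ \cite{KLRS07}, has a unique solution
\begin{equation}\label{refl}
D=-\ol M-\frac\gamma2A+\ell-\bar\ell\in[0,L].
\end{equation}
The regulators $\ell$ and $\bar\ell$ are continuous, adapted, nondecreasing and start at $0$. They increase only on $\{D=0\}$ and $\{D=L\}$, respectively. For $f\in C^2[0,L]$,
\begin{equation}\label{ito}
df(D)=-f'(D)\,d\ol M+\cL f(D)\,dA+f'(0)\,d\ell-f'(L)\,d\bar\ell.
\end{equation}

Item (ii) of the following result is the rigidity property behind the boundary cases of the sufficient condition.

\begin{prop}\label{key}\mbox{}
\begin{enumerate}
\item We have $\delta(\ell)\le1/a$.
\item If $j=0$ and $b(\Lambda)>\beta$, then $\delta(\ell)<1/a$.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that $\delta(\ell)\le c$ provided that, for all stopping times $\rho$,
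\begin{equation}\label{pot}
\E[\ell_T-\ell_\rho\,|\,\F_\rho]\le c\quad\text{on }\{D_\rho=0\}.
\end{equation}
Fix $\tau$ and $H\in\F_\tau$, and take $V=\ell$ in \eqref{rho}. On $\{\ell_T-\ell_\tau>y\}$ we have $D_{\rho_y}=0$. Hence $I(y):=\E[(\ell_T-\ell_\tau-y)^+\one_H]$ satisfies $I(0)\le c\,\PP(H)$ and $I\le-cI'$ a.e. It follows that $\PP(\ell_T-\ell_\tau>y+1\,|\,\F_\tau)\le ce^{-y/c}$, as required.

(i) Let $\eta:=g'(L)/s'(L)$ and
\[
\psi(x):=g(x)-g(L)-\eta\bigl(s(x)-s(L)\bigr).
\]
Since $g'/s'=2s/s'$ is strictly increasing, $\psi$ is strictly decreasing on $[0,L]$. Moreover, $\cL\psi=1$, $\psi'(0)=-\eta$ and $\psi(L)=\psi'(L)=0$. From \eqref{defL} and \eqref{defam} we get $\psi(0)=\eta/a-h$. By \eqref{ito}, $\Pi+\psi(D)+\eta\ell$ is a nonnegative local martingale, hence a supermartingale. Using $\Pi_\rho\le h$ and $\psi(D_\rho)\le\psi(0)$, we obtain
\begin{equation}\label{pot2}
\E[\ell_T-\ell_\rho\,|\,\F_\rho]\le\frac1a-\frac1\eta\,\E[\psi(D_T)\,|\,\F_\rho].
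\end{equation}
Thus \eqref{pot} holds with $c=1/a$.

(ii) Choose $\beta<k<k'<b(\Lambda)$ and let $L'<L$ be the first zero of $\chi_k$. Work on $\{D_\rho=0\}$ and set $\rho':=\inf\{t\ge\rho:D_t\ge L'\}\wedge T$. By \eqref{ito}, $e^{k(A-A_\rho)}\chi_k(D)$ is a local martingale on $[\rho,\rho']$. It is dominated by $e^{k(A_T-A_\rho)}$, and it vanishes at $\rho'$ unless $D_T<L'$. Optional stopping and H\"older's inequality give
\[
1\le\E\bigl[e^{k(A_T-A_\rho)}\one_{\{D_T<L'\}}\,\big|\,\F_\rho\bigr]\le C^{k/k'}\,\PP(D_T<L'\,|\,\F_\rho)^{1-k/k'},
\]
where $C$ bounds the conditional exponential moments of order $k'$. So $\PP(D_T<L'\,|\,\F_\rho)\ge c_0$ on $\{D_\rho=0\}$, with $c_0>0$ independent of $\rho$. By \eqref{pot2}, condition \eqref{pot} holds with $c=1/a-c_0\psi(L')/\eta<1/a$.
\end{proof}

\subsection{Consequences for the BSDE}

\begin{prop}\label{master}
Let $\bmo\Lambda^2\le h$ and $b=b(\Lambda)$.
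\begin{enumerate}
\item For every $\gamma\le1$,
\begin{equation}\label{suff}
\delta\bigl(\Lambda+\tfrac12A\bigr)\le s_0(\gamma)+\frac{1-\gamma}{2b},
\end{equation}
and the inequality is strict if $b>\beta$.
\item If \eqref{BSDE} has a bounded solution, then for every $\gamma>-1$,
\begin{equation}\label{nec}
\frac1b<2s_1(\gamma)+\frac2{p(1+\gamma)}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take $j=0$ and $\ol M=\Lambda$. By \eqref{refl}, $\Lambda+\frac12A=\ell-\bar\ell-D+\frac{1-\gamma}2A$. Now apply Lemma \ref{gauge}(i) and Proposition \ref{key}, noting that $1/a=s_0(\gamma)$.

(ii) Take $j=1$ and $\ol M=-\Lambda$. Then $1/a=1+(1+\gamma)s_1(\gamma)>1$. The function $\phi:=1-as$ is positive on $[0,L]$ and satisfies $\cL\phi=0$, $\phi'(0)=-a$ and $\phi'(L)=-\phi(L)$. With the bounded process $\vartheta:=-(\phi'/\phi)(D)$, formula \eqref{ito} gives
\[
d\log\phi(D)=-\vartheta\,d\Lambda-\tfrac12\vartheta^2\,dA-a\,d\ell+d\bar\ell.
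\]
For the strategy $\nu:=(1-\vartheta)\lambda$ we obtain, using \eqref{refl},
\[
\log X^\nu=(1-\vartheta)\cdot\Lambda+\tfrac12(1-\vartheta^2)\cdot A=\log\phi(D)+D-(1-a)\ell+\frac{1+\gamma}2A.
\]
The term $\log\phi(D)+D$ is bounded and $\nu\cdot M$ is a BMO martingale. Propositions \ref{link}(ii) and \ref{key}(i) therefore yield
\[
\frac{1+\gamma}{2b}\le\delta(\log X^\nu)+(1-a)\,\delta(\ell)<\frac1p+\frac{1-a}a=\frac1p+(1+\gamma)s_1(\gamma).\qedhere
\]
\end{proof}

One more estimate is needed for the smallest value $b(\Lambda)=1/h$ allowed by (F1).

\begin{prop}\label{JN}
Let $\bmo\Lambda^2\le h$ with $h\ge2/r$. If \eqref{BSDE} has a bounded solution, then $b(\Lambda)>1/h$.
\end{prop}
\begin{proof}
Let $G:=(X^\nu)^p$ for $\nu=\lambda/(1-p)$, so that $dG=G(r\,d\Lambda+\frac r2\,dA)$. We have $\delta(\log G)<1$ by Proposition \ref{link}(ii), and $\delta(A)\le h$. By H\"older's inequality there are $\kappa,C>0$ such that, for all $\tau$,
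\begin{equation}\label{Gmom}
\E\Bigl[\int_\tau^T(G_t/G_\tau)^{\alpha}\,dA_t\,\Big|\,\F_\tau\Bigr]\le C,\qquad\alpha\in\{1,1+\kappa\}.
\end{equation}
For $\eps\in(0,1)$ consider on $[0,h]$ the convex function
\[
f(y):=y+\eps^3\bigl(e^{(y-h)/\eps^2}-e^{-h/\eps^2}\bigr).
\]
It satisfies $f(0)=0$, $f(y)\ge y$ and $1\le f'\le1+\eps$. Since $r/2\ge1/h$, for all $z\in\R$ and $y\in[0,h]$,
\[
\Bigl(\frac r2f-f'+rzf'+\frac{z^2}2f''\Bigr)(y)\ge\frac yh-1-\eps-2r^2\eps\,e^{(h-y)/\eps^2}\ge-w(y),
\]
where $w(y):=(1+2r^2)\eps+C_\eps(h-y)$ for a suitable constant $C_\eps$.

Write $d\qv{\Pi^c,\Lambda}=z\,dA$, so that $d\qv{\Pi^c}\ge z^2\,dA$. The jump terms in It\^o's formula for $f(\Pi)$ are nonnegative by convexity. Hence $Gf(\Pi)+\int Gw(\Pi)\,dA$ is a local submartingale. It has an integrable supremum and $f(\Pi_T)=0$, so
\[
\Pi_\tau\le\E\Bigl[\int_\tau^T(G_t/G_\tau)\,w(\Pi_t)\,dA_t\,\Big|\,\F_\tau\Bigr].
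\]
Fix $\eps$ with $(1+2r^2)\eps C\le h/4$. In the term containing $C_\eps$ use $x\le n+n^{-\kappa}x^{1+\kappa}$ for $x=G_t/G_\tau$, with $n$ so large that $C_\eps n^{-\kappa}C\le1/4$. By \eqref{Gmom} there is then a constant $C'$ such that, for all $\tau$,
\[
\frac h2\le h-\Pi_\tau+C'\,\E\Bigl[\int_\tau^T(h-\Pi_t)\,dA_t\,\Big|\,\F_\tau\Bigr].
\]
Now fix a stopping time $\rho$, put $Q:=e^{(A-A_\rho)/h}$ and integrate this inequality against $Q\,dA$ over $[\rho,T]$. Optional projection and Fubini's theorem give
\[
\frac{h^2}2\,\E[Q_T-1\,|\,\F_\rho]\le(1+C'h)\,\E\Bigl[\int_\rho^TQ\,(h-\Pi)\,dA\,\Big|\,\F_\rho\Bigr]\le(1+C'h)h^2.
\]
The last step holds because $Q\Pi+\frac1h\int_\rho^\cdot Q(h-\Pi)\,dA$ is a nonnegative local martingale on $[\rho,T]$. Lemma \ref{gauge}(ii) now shows that $\delta(A)<h$.
\end{proof}

\section{Extremal Markets}\label{sec4}

We use the time change of \cite{FMW12}. Let $M=W$ be a Brownian motion. For $T/2\le t<T$ put
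\[
\theta(t):=\log\frac T{2(T-t)},\qquad B_{\theta(t)}:=\int_{T/2}^t\frac{dW_u}{\sqrt{T-u}}.
\]
Then $B$ is a Brownian motion on $[0,\infty)$, independent of $\F_{T/2}$. Given a finite stopping time $\zeta$ of the time-changed filtration, choose $\lambda_t=\pm(T-t)^{-1/2}\one_{\{t>T/2,\ \theta(t)\le\zeta\}}$. In the new clock, $\Lambda=\pm B^\zeta$ and $A_t=t\wedge\zeta$. The BMO norm, $b$ and $\delta$ can be computed in this clock, which we use throughout the section.

\subsection{Two Constructions}

We call a market a \emph{counterexample} if it is Brownian, $\Lambda$ is a BMO martingale, $A_T$ has exponential moments of all orders, the optimal expected utility is finite, and $\hat\Psi$ is unbounded. By Proposition \ref{link}(ii), \eqref{BSDE} then has no bounded solution. The idea of the first lemma is taken from \cite[Section 5.3]{FMW12}.

\begin{lem}\label{trunc}
Let $\zeta$ be a stopping time of the filtration of $B$ such that $B^\zeta$ is a BMO martingale and $\E[e^{r(B_\zeta+\zeta/2)}]=\infty$. Then $\Lambda=B^{\zeta\wedge|W_{T/2}|}$ defines a counterexample with $\bmo\Lambda\le\bmo{B^\zeta}$ and $b(\Lambda)\ge b(B^\zeta)$. If $\E[e^{k\zeta}]=\infty$, then $b(\Lambda)\le k$.
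\end{lem}
\begin{proof}
The bounds in terms of $B^\zeta$ are clear, and $A_T\le|W_{T/2}|$ has all exponential moments. The function $f(t):=\E[\exp(rB_{\zeta\wedge t}+\frac r2(\zeta\wedge t))]$ is at most $e^{r(r+1)t/2}$, and it tends to infinity by Fatou's lemma. So (F3) applies, and $e^{(1-q)\hat\Psi_{T/2}}=f(|W_{T/2}|)$ is unbounded. In the same way, $\E[e^{kA_T}\,|\,\F_{T/2}]$ is unbounded if $\E[e^{k\zeta}]=\infty$.
\end{proof}

The second construction gives incomplete markets with a bounded solution. Let $\Gamma$ be continuous, nondecreasing and adapted to $B$, with $\Gamma_0=0$ and $\Gamma_\infty=\infty$. Let $\xi$ be a standard exponential variable independent of $W$. Enlarge the filtration progressively with the \emph{Cox time} $\zeta_0:=\inf\{t:\Gamma_t\ge\xi\}$. Then $W$ remains a Brownian motion and
\[
K_t:=\one_{\{t\ge\zeta_0\}}-\Gamma_{t\wedge\zeta_0}
\]
is a martingale orthogonal to it, see e.g.\ \cite{BR02}.

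\begin{lem}\label{cox}
Let $\zeta\le\zeta_0$ and let $\Lambda=\pm B^\zeta$ be a BMO martingale. If $\delta(\Lambda+\frac12A-\Gamma^\zeta)<1/r$, then \eqref{BSDE} has a bounded solution.
\end{lem}
\begin{proof}
For $\kappa\in(0,1)$ let $N:=(\kappa-1)K^\zeta$. Up to a bounded process, $-\log\cE(-\Lambda+N)$ equals $\Lambda+\frac12A-\Gamma^\zeta+\kappa\Gamma^\zeta$. The lack of memory of $\xi$ gives $\delta(\Gamma^\zeta)\le1$. So Proposition \ref{link}(i) applies for small $\kappa$.
\end{proof}

\subsection{Exit from a Strip}

Let $\zeta(v,R)$ be the exit time of $B_t-vt$ from $(-R,R)$, as in \cite[Lemma 6.6]{FMW12}. The Girsanov density which makes $B_t-vt$ a Brownian motion up to this time is comparable to $e^{v^2\zeta(v,R)/2}$. The exit time of a Brownian motion started at $x\in(-R,R)$ has exponential moment $\cos(\omega x)/\cos(\omega R)$ of order $\omega^2/2$ if $0\le\omega<\pi/(2R)$, and an infinite moment for larger orders. Consequently,
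\begin{equation}\label{strip}
b\bigl(B^{\zeta(v,R)}\bigr)=\frac{v^2}2+\frac{\pi^2}{8R^2},\qquad \E\bigl[e^{k\zeta(v,R)}\bigr]=\infty\quad\text{for }k\ge\frac{v^2}2+\frac{\pi^2}{8R^2}.
\end{equation}

\begin{prop}\label{poisson}
Let $k\ge1/h$. Suppose that $h<2/r$, or that $h\le2/p$ and $k>1/h$. Then some market with $\bmo\Lambda^2\le h$ and $b(\Lambda)\le k$ has a bounded solution.
\end{prop}
\begin{proof}
If $h<2/r$, take $\Gamma_t=t/h$ and $\Lambda=B^{\zeta_0}$. Then $\bmo\Lambda^2=h$ and $b(\Lambda)=1/h$. A bounded solution is given by $Z=0$, $N=-\frac{rh}2K$ and $\Psi_t=-\log(1-\frac{rh}2)\one_{\{t<\zeta_0\}}$.

In the second case choose $h'\in(1/k,h)$, $\Gamma_t=t/h'$ and $\Lambda=B^\zeta$ with $\zeta=\zeta_0\wedge\zeta(0,R)$. Then $\bmo\Lambda^2\le h'$. By independence and \eqref{strip}, $b(\Lambda)\le1/h'+\pi^2/(8R^2)$, which is less than $k$ for large $R$. Since $\Lambda$ is bounded and $\delta(A)\le h'<2/p$, we have $\delta(\Lambda+\frac12A-\Gamma^\zeta)\le(h'/2-1)^+<1/r$. Lemma \ref{cox} completes the proof.
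\end{proof}

\subsection{Drawdowns}

Fix $h$, $\gamma$ and $j$, and let $L,a,m$ be as in \eqref{defL} and \eqref{defam}. Let $(D,\ell,\bar\ell)$ solve \eqref{refl} for $\ol M=B$ on $[0,\infty)$. For $j=0$ let $\zeta_0$ be the first time at which $D$ hits $L$, that is, at which the drawdown of $B_t+\gamma t/2$ reaches $L$. For $j=1$ let $\zeta_0$ be the Cox time with $\Gamma=\bar\ell$. In both cases \eqref{ito} shows that
\begin{equation}\label{killed}
f(D_t)\one_{\{t<\zeta_0\}}-\int_0^{t\wedge\zeta_0}\cL f(D_u)\,du-f'(0)\,\ell_{t\wedge\zeta_0}
\end{equation}
is a local martingale for every $f\in C^2[0,L]$ with $f(L)+jf'(L)=0$. By \eqref{defL} we may take $f=h-g$, which has values in $[0,h]$. The process \eqref{killed} is then a nonnegative supermartingale, and we obtain
\begin{equation}\label{normex}
\bmo{B^{\zeta_0}}^2\le h.
\end{equation}

Stopping whenever $\ell$ grows too slowly raises the critical exponent and does not increase the BMO norm. The next lemma makes this precise.

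\begin{lem}\label{block}
We have $\PP(\ell_{\zeta_0}\ge n)\ge e^{-an}$ for all $n>0$. Moreover, let $0<m_-<m<m_+$ and $a'>a$. Then there are $n>0$ and a stopping time $\zeta\le\zeta_0$, which depends only on $B$ if $j=0$, such that
\begin{gather}
t-u\le m_+(\ell_t-\ell_u)+2m_+n\qquad\text{for }u\le t\le\zeta,\label{blocka}\\
\PP(\ell_\zeta\ge in,\ \zeta\ge im_-n)\ge e^{-a'in}\qquad\text{for }i=1,2,\dots\label{blockb}
\end{gather}
In particular, $\delta(\ell^\zeta)\le1/a$ and $a/m_+\le b(B^\zeta)\le a'/m_-$.
\end{lem}
\begin{proof}
For small $\mu\ge0$ let $\phi_\mu$ solve $\cL\phi_\mu=\mu\phi_\mu$ with $\phi_\mu(0)=1$ and $\phi_\mu(L)+j\phi'_\mu(L)=0$. It depends continuously on $\mu$, and $\phi_0=1-as$. Put $\Theta(\mu):=-\phi_\mu'(0)$. Integrating the derivative of $e^{-\gamma x}(\phi_\mu'\phi_0-\phi_\mu\phi_0')$ over $[0,L]$ gives
\[
\Theta(\mu)=a+2\mu\int_0^L\phi_\mu\phi_0\,e^{-\gamma x}\,dx=a+m\mu+o(\mu).
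\]
Let $\sigma_i:=\inf\{t:\ell_t\ge in\}$, so that $D_{\sigma_i}=0$. By \eqref{killed}, $e^{\Theta(\mu)\ell_t-\mu t}\phi_\mu(D_t)\one_{\{t<\zeta_0\}}$ is a local martingale. It is bounded up to $\sigma_1$, so
\[
\E\bigl[e^{-\mu\sigma_1}\one_{\{\sigma_1<\zeta_0\}}\bigr]=e^{-n\Theta(\mu)}.
\]
The choice $\mu=0$ proves the first claim. The choice $\mu=x/n$ shows that the Laplace transform of $\sigma_1/n$, conditionally on $\{\sigma_1<\zeta_0\}$, converges to $e^{-mx}$ as $n\to\infty$. We can therefore fix $n$ with
\[
\PP(\sigma_1<\zeta_0,\ m_-n\le\sigma_1\le m_+n)\ge\tfrac12e^{-an}\ge e^{-a'n}.
\]
Let $J$ be the first index with $\sigma_{J+1}-\sigma_J>m_+n$, and set $\zeta:=\zeta_0\wedge(\sigma_J+m_+n)$.

Suppose $u\le t\le\zeta$ with $u\in[\sigma_i,\sigma_{i+1})$ and $t\in[\sigma_{i'},\sigma_{i'+1})$. Then $t-u\le(i'-i+1)m_+n$ and $\ell_t-\ell_u\ge(i'-i-1)n$, which gives \eqref{blocka}. Next consider the event that $\sigma_i<\zeta_0$ and that the first $i$ increments of the sequence $\sigma_0,\sigma_1,\dots$ lie in $[m_-n,m_+n]$. By the strong Markov property and the lack of memory of $\xi$, it has probability at least $e^{-a'in}$. On this event $\zeta\ge\sigma_i$, which gives \eqref{blockb}.

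Finally, \eqref{normex} and Proposition \ref{key}(i) yield $\delta(\ell^\zeta)\le1/a$. Then \eqref{blocka} gives $b(B^\zeta)\ge a/m_+$. By \eqref{blockb}, $\E[e^{k\zeta}]=\infty$ whenever $km_->a'$.
\end{proof}

Define
\begin{equation}\label{defF}
F_0(\gamma):=\frac1a+\frac{(1-\gamma)m}{2a}-\frac1r\quad(j=0),\qquad
F_1(\gamma):=\frac1r+\frac1a-\frac{(1+\gamma)m}{2a}\quad(j=1).
\end{equation}

\begin{prop}\label{examples}\mbox{}
\begin{enumerate}
\item Let $j=0$, $\gamma=1$ and $s_0(1)=1/r$. There is a counterexample with $\bmo\Lambda^2\le h$ and $b(\Lambda)\ge\beta$.
\item Let $j=0$, $\gamma\le1$, $F_0(\gamma)>0$ and $k<a/m$. There is a counterexample with $\bmo\Lambda^2\le h$ and $b(\Lambda)>k$.
\item Let $j=1$, $\gamma>-1$, $F_1(\gamma)>0$ and $k>a/m$. Some market with $\bmo\Lambda^2\le h$ and $b(\Lambda)<k$ has a bounded solution.
\end{enumerate}
\end{prop}
\begin{proof}
In each case the bound on the norm follows from \eqref{normex}.

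(i) For $0<k<\beta$ the process $e^{kt}\chi_k(D_t)$ is a positive local martingale up to $\zeta_0$. The conditional exponential moments of order $k$ are thus at most $1/\chi_k(L)$, so $b(B^{\zeta_0})\ge\beta$. Here $a=r$ and $B_{\zeta_0}+\zeta_0/2=\ell_{\zeta_0}-L$. The first claim of Lemma \ref{block} gives $\E[e^{r\ell_{\zeta_0}}]=\infty$, and Lemma \ref{trunc} applies.

(ii) Choose $m_\pm$ and $a'$ so close to $m$ and $a$ that $a/m_+>k$ and $r(1+\frac{1-\gamma}2m_-)>a'$. Let $\zeta$ be as in Lemma \ref{block}, so that $b(B^\zeta)>k$. We have $B_\zeta+\zeta/2\ge\ell_\zeta+\frac{1-\gamma}2\zeta-L$. Letting $i\to\infty$ in \eqref{blockb} shows that $\E[e^{r(B_\zeta+\zeta/2)}]=\infty$, and Lemma \ref{trunc} applies again.

(iii) Choose $m_\pm$ and $a'$ with $a'/m_-<k$ and $c:=(\frac{1+\gamma}2m_+-1)^+<a/r$. Let $\Lambda=-B^\zeta$ with $\zeta$ from Lemma \ref{block}, so that $b(\Lambda)<k$. By \eqref{refl},
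\[
\Lambda+\tfrac12A-\bar\ell^{\,\zeta}=D^\zeta-\ell^\zeta+\tfrac{1+\gamma}2A.
\]
By \eqref{blocka}, the increments of this process exceed those of $c\,\ell^\zeta$ by at most a constant. Its value of $\delta$ is therefore at most $c/a<1/r$, and Lemma \ref{cox} applies.
\end{proof}

\section{Characterization of Boundedness}\label{sec5}

\subsection{The Critical Exponent Alone}

\begin{thm}\label{thmA}
Fix $p\in(0,1)$ and let $k_q^\pm$ be as in \eqref{kpm}.
\begin{enumerate}
\item If $b(\lambda\cdot M)\ge k_q^+$, then the BSDE \eqref{BSDE} has a unique bounded solution.
\item If $b(\lambda\cdot M)\le k_q^-$, then it has no bounded solution.
\item For every $k\in(k_q^-,k_q^+)$ there are two Brownian markets with $b(\lambda\cdot M)=k$, of which one has a bounded solution and the other is a counterexample.
\end{enumerate}
\end{thm}
\begin{proof}
The numbers $t_\pm:=(2k_q^\pm)^{1/2}=\sqrt p/(1\mp\sqrt p)$ are the positive roots of $t^2\mp2rt=r$.

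(i) By (F1), $\bmo\Lambda^2\le h$ for some finite $h$. Apply \eqref{suff} with $\gamma=-t_+$. Since $s_0(-t_+)<1/t_+$,
\[
\delta\bigl(\Lambda+\tfrac12A\bigr)<\frac1{t_+}+\frac{1+t_+}{t_+^2}=\frac1r.
\]
The claim follows from Proposition \ref{link}.

(ii) If a bounded solution exists, then $\Lambda$ is a BMO martingale by Proposition \ref{link}(ii). Applying \eqref{nec} with $\gamma=-t_-$ gives
\[
\frac1{b(\Lambda)}<\frac2{t_-}+\frac2{p(1-t_-)}=\frac1{k_q^-}.
\]

(iii) For $|v|<\sqrt{2k}$ choose $R$ so that $\Lambda=B^{\zeta(v,R)}$ has $b(\Lambda)=k$, see \eqref{strip}. The process $\Lambda+\frac12A$ differs from $(v+\frac12)A$ by a bounded process. Since $\sqrt{2k}>t_-$, we have $r(v+\frac12)<k$ for $v$ close to $-\sqrt{2k}$. Then $\delta(\Lambda+\frac12A)<1/r$, and there is a bounded solution. Since $\sqrt{2k}<t_+$, we have $r(v+\frac12)>k$ for $v$ close to $\sqrt{2k}$. Then \eqref{strip} and Lemma \ref{trunc} give a counterexample with critical exponent exactly $k$.
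\end{proof}

\subsection{The Critical Exponent and the BMO Norm}

Recall from \eqref{defam} that $s_j(\gamma)$ depends on $h$. Equivalently, it is the unique $y>0$ with $1+\gamma y>0$ and
\[
\int_0^y\frac{2x}{1+\gamma x}\,dx+2jy=h.
\]
Let $h_q=2(1/p-1+\log p)$, which is less than $2/r$. Then $s_0(1)-1/r$ has the same sign as $h-h_q$. We define
\begin{align}
k_q^+(h)&:=\inf\Bigl\{\frac{1-\gamma}{2\,(1/r-s_0(\gamma))}:\ \gamma<1,\ s_0(\gamma)<\frac1r\Bigr\}&&\text{for }h>h_q,\label{kplus}\\
k_q^-(h)&:=\sup_{\gamma>-1}\Bigl(2s_1(\gamma)+\frac2{p(1+\gamma)}\Bigr)^{-1}&&\text{for }h>2/p,\label{kminus}
\end{align}
and $k_q^-(h):=1/h$ for $h\le2/p$. Finally, $b_q$ denotes the eigenvalue $\beta$ for $\gamma=1$ and $h=h_q$, in which case $L=\log(1/p)$. Explicitly,
\[
b_q=\frac18+\frac{\omega^2}2,\qquad\text{where }\ \omega\cot\Bigl(\omega\log\frac1p\Bigr)=\frac12\ \text{ and }\ \omega^2\in\Bigl(-\infty,\frac{\pi^2}{\log^2p}\Bigr).
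\]

\begin{thm}\label{thmB}
Fix $p\in(0,1)$, $h>0$ and $k\in[1/h,\infty)$.
\begin{enumerate}
\item The BSDE \eqref{BSDE} has a bounded solution in every market with $\bmo{\lambda\cdot M}^2\le h$ and $b(\lambda\cdot M)\ge k$ if and only if
\[
h<h_q,\qquad\text{or}\qquad h=h_q\text{ and }k>b_q,\qquad\text{or}\qquad h>h_q\text{ and }k\ge k_q^+(h).
\]
In all other cases this class of markets contains a counterexample.
\item It has a bounded solution in at least one market with $\bmo{\lambda\cdot M}^2\le h$ and $b(\lambda\cdot M)\le k$ if and only if
\[
h<2/|q|\qquad\text{or}\qquad k>k_q^-(h).
\]
\end{enumerate}
\end{thm}

The restriction $k\ge1/h$ only reflects (F1). Table \ref{tab} displays both theorems. None of its entries can be improved. The counterexamples are Brownian, while the markets constructed for item (ii) are incomplete and their filtration carries one jump.

\begin{table}[ht]
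\centering
\begin{tabular}{lll}
\toprule
Bound $h$ on $\bmo{\lambda\cdot M}^2$ & Bounded solution guaranteed & Bounded solution excluded\\
\midrule
$h<h_q$ & for every $b$ & for no $b$\\
$h=h_q$ & $b>b_q$ & for no $b$\\
$h_q<h<2/|q|$ & $b\ge k_q^+(h)$ & for no $b$\\
$2/|q|\le h\le2/p$ & $b\ge k_q^+(h)$ & $b=1/h$\\
$h>2/p$ & $b\ge k_q^+(h)$ & $b\le k_q^-(h)$\\
no bound & $b\ge k_q^+$ & $b\le k_q^-$\\
\bottomrule
\end{tabular}
\caption{Exact conditions on $b=b(\lambda\cdot M)$.}\label{tab}
\end{table}

The estimates of Section \ref{sec3} meet the examples of Section \ref{sec4} at the zeros of the functions \eqref{defF}, which we locate first.

\begin{lem}\label{zeros}\mbox{}
\begin{enumerate}
\item If $h>h_q$, there is a $\gamma_0<1$ with $F_0(\gamma_0)=0$ and $F_0>0$ on $(\gamma_0,1]$.
\item If $h>2/p$, there is a $\gamma_1>-1$ with $F_1(\gamma_1)=0$ and $F_1>0$ on $[-1,\gamma_1)$.
\end{enumerate}
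\end{lem}
\begin{proof}
Both functions are continuous, so it suffices to find a change of sign.

(i) We have $F_0(1)=s_0(1)-1/r>0$. For $\gamma<0$ we have $a>|\gamma|$. Hence $0\le1-as(x)\le e^{\gamma x}$ on $[0,L]$, which gives $m\le2/a$. Therefore $F_0(\gamma)\to-1/r$ as $\gamma\to-\infty$.

(ii) Clearly $F_1(-1)>0$. Let $\gamma>0$ and $y=s_1(\gamma)$. From $g(L)+2y=h$ and $\gamma g(L)=2(y-L)$ we see that $y\to h/2$ as $\gamma\to\infty$, and hence $L=\gamma^{-1}\log(1+\gamma y)\to0$. Using $(1-as)^2\ge1-2as$ and $s(x)e^{-\gamma x}\le1/\gamma$, we find
\[
\frac m2\ge\frac y{1+\gamma y}-\frac{2aL}\gamma.
\]
Since $1/a=1+(1+\gamma)y$, it follows that
\[
F_1(\gamma)\le\frac1r+(1-y)\,\frac{1+(1+\gamma)y}{1+\gamma y}+\frac{2(1+\gamma)L}\gamma\ \longrightarrow\ \frac1p-\frac h2<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) Take $j=0$. By Proposition \ref{link}(i), a bounded solution exists as soon as $\delta(\Lambda+\frac12A)<1/r$. For $h<h_q$ this follows from \eqref{suff} with $\gamma=1$. For $h=h_q$ and $b(\Lambda)>b_q$ it follows from the strict form of the same inequality. For $h=h_q$ and $k\le b_q$, Proposition \ref{examples}(i) provides a counterexample.

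Now let $h>h_q$, and let $\kappa_0$ be the value of $a/m$ at $\gamma_0$. If $b(\Lambda)\ge\kappa_0$, then $b(\Lambda)>\beta$ by \eqref{gap}. The strict form of \eqref{suff} at $\gamma_0$ then gives
\[
\delta\bigl(\Lambda+\tfrac12A\bigr)<\frac1a+\frac{(1-\gamma_0)m}{2a}=\frac1r,
\]
so there is a bounded solution. If $k<\kappa_0$, choose $\gamma$ slightly larger than $\gamma_0$, so that $F_0(\gamma)>0$ and $a/m>k$. Proposition \ref{examples}(ii) gives a counterexample with $b(\Lambda)>k$.

It remains to show that $\kappa_0=k_q^+(h)$. The identity $F_0(\gamma_0)=0$ says that $\gamma_0$ is admissible in \eqref{kplus} and has the value $\kappa_0$. By \eqref{suff}, there is a bounded solution whenever $b(\Lambda)$ exceeds one of the values in \eqref{kplus}. In view of the counterexamples, none of these values is smaller than $\kappa_0$.

(ii) For $h\le2/p$ the claim follows from Propositions \ref{JN} and \ref{poisson}. Let $h>2/p$ and $j=1$, and let $\kappa_1$ be the value of $a/m$ at $\gamma_1$. Using $F_1(\gamma_1)=0$, $1/a=1+(1+\gamma_1)s_1(\gamma_1)$ and $1+1/r=1/p$, we obtain
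\[
\frac1{\kappa_1}=\frac2{1+\gamma_1}\Bigl(\frac1r+\frac1a\Bigr)=2s_1(\gamma_1)+\frac2{p(1+\gamma_1)}.
\]
By \eqref{nec}, a bounded solution forces $b(\Lambda)>\kappa_1$. Conversely, if $k>\kappa_1$, choose $\gamma$ slightly smaller than $\gamma_1$, so that $F_1(\gamma)>0$ and $a/m<k$. Proposition \ref{examples}(iii) gives a market with $b(\Lambda)<k$ and a bounded solution. Applying \eqref{nec} to these markets shows that no value in \eqref{kminus} exceeds $\kappa_1$. Hence $\kappa_1=k_q^-(h)$.
\end{proof}

\begin{rmk}
For $\gamma=-t_+$ and $j=0$, equation \eqref{defL} gives $t_+L<1+hk_q^+$. Inserting this $\gamma$ in \eqref{kplus} yields
\[
k_q^+(h)\le\frac{k_q^+}{1+\sqrt p\,e^{-1-hk_q^+}}<k_q^+\qquad\text{for all }h>h_q.
\]
Similarly, $\gamma=-t_-$ in \eqref{kminus} shows that $k_q^-(h)>k_q^-$ for $h>2/p$, and this inequality is trivial for smaller $h$. By Theorem \ref{thmA}(iii), $k_q^\pm(h)\to k_q^\pm$ as $h\to\infty$.

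The sufficient threshold jumps at $h_q$. Indeed, Proposition \ref{examples}(ii) with $\gamma=1$ and \eqref{gap} show that $b_q<\lim_{h\downarrow h_q}k_q^+(h)$.
\end{rmk}

We end with markets that have a bounded solution for all $p$ at once. In \cite[Corollary 6.7]{FMW12} it is shown, by an example with $b(\lambda\cdot M)=9/8$, that their critical exponent can be finite. We can now give all its possible values.

\begin{cor}
If \eqref{BSDE} has a bounded solution for every $p\in(0,1)$, then $b(\lambda\cdot M)>1/8$. Every value in $(1/8,\infty]$ is attained by a Brownian market with this property.
\end{cor}
\begin{proof}
The martingale $\Lambda$ is in BMO by Proposition \ref{link}(ii). Taking $\gamma=-1/2$ in \eqref{nec} and letting $p\uparrow1$ gives $1/b(\Lambda)\le2s_1(-1/2)+4<8$. Conversely, for $\Lambda=B^{\zeta(-1/2,R)}$ the process $\Lambda+\frac12A$ is bounded, so there is a bounded solution for every $p$. By \eqref{strip}, $b(\Lambda)=1/8+\pi^2/(8R^2)$. The value $\infty$ is attained by $\lambda=0$.
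\end{proof}

\end{document}
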